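\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Noisy Disclosure beyond the Normal Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a costly disclosure reaches investors with noise, and value and noise are both normal, Bertomeu, Cheynel and Hu (2026a) find exactly two equilibria above a critical cost. In one of them, disclosure rises with its cost. We characterize the equilibrium set for every prior with log-concave curvature under a class of noise that includes the normal, and for normal priors under a class that includes logistic and Laplace noise. For priors with a thin upper tail, the curvature condition is necessary and sufficient for there to be at most two equilibria across all powers and tilts of the prior. For any log-concave prior and noise with full support, the counterintuitive equilibrium survives at high costs if and only if the lower tail of value decays at an exponential rate at least as large as that of the noise. Log-concavity alone allows infinitely many equilibria.
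\end{abstract}

\section{Introduction}

A firm that pays for a report seldom controls how the report is read. Investors see an imperfect version of what the firm knows, so the weakest firm that reports is partly mistaken for better ones. The value of this confusion depends on how common the better firms are and on how often the market makes large errors. These are questions about the shapes of distributions, which a model with normal variables settles by assumption.

Bertomeu, Cheynel and Hu (2026a), hereafter BCH, solve the normal case. Their main result, Proposition~1, gives a cost $c_0>0$ below which all firms disclose and above which there are exactly two equilibria. As the cost grows, disclosure vanishes in one equilibrium and becomes universal in the other. Their proof uses a formula for the marginal firm's benefit from disclosure to show that it is convex in the threshold. Away from the normal case, there is generally no such formula and the benefit need not be convex.

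Our main result recovers the whole equilibrium set in two nonparametric classes, each containing the model of BCH. Call $-(\log f)''$ the \emph{curvature} of a density $f$. In the first class, the prior has log-concave curvature, as the normal, logistic, Gumbel and hyperbolic secant distributions do, and the noise has nondecreasing curvature. In the second, the prior is normal and the noise belongs to a symmetric family that includes the normal, logistic and Laplace distributions. In both classes, there are exactly two equilibria on an interval of costs $(c_0,c_1)$ and exactly one at every other cost. The upper end $c_1$ is given by a formula.

The intuition is a comparison of speeds. As the threshold rises, the prices after disclosure and after silence both rise more slowly than the threshold, because the curvature of the prior holds beliefs back. The disclosure price is held back by curvature above the threshold, and the silence price by curvature below it. If curvature is log-concave, the first force weakens relative to the second as the threshold rises. The benefit of disclosure can therefore turn from falling to rising, but cannot turn back.

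We then locate the limits of the result. For log-concave distributions, $c_1$ is infinite exactly when the exponential decay rate of the prior's lower tail is at least that of the noise. The normal model lies on the boundary, with both rates infinite. With a logistic prior and normal noise, high costs yield a unique equilibrium, and small noise yields uniqueness at \emph{every} cost. The curvature condition is also necessary, in a sense made precise in Section~\ref{sec:nec}. Finally, we disprove the natural conjecture that log-concavity of prior and noise suffices for at most two equilibria. It fails even if one of the two is normal.

Our analysis belongs to the literature on costly disclosure begun by Jovanovic (1982) and Verrecchia (1983). Two extreme cases are well understood. Without noise, a log-concave prior makes the benefit of disclosure monotone (Bagnoli and Bergstrom 2005). With an uninformative report, the benefit is the gap between two truncated means, which Jewitt (2004) shows to be quasi-convex for unimodal priors; see B\'enabou and Tirole (2006) for an application. We treat the case in between. The idea that imprecise reports attract marginal firms appears in Lizzeri (1999), Marinovic and Sridhar (2015), and Harbaugh and Rasmusen (2018).

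The closest results for general distributions are also in BCH. Their Propositions~3 and~20 give \emph{at least} two equilibria under assumptions on the endogenous price functions, and do not bound the number from above. Our conditions concern primitives, our count is exact, and our tail condition is necessary as well as sufficient. In a model without processing noise, Bertomeu, Cheynel and Hu (2026b) show that a heavy lower tail can sustain unravelling at positive costs. The heavy-tailed case of our Lemma~\ref{lem:tail} reflects the same force.\footnote{We also borrow several techniques. The diffusion formula for a covariance is a one-dimensional form of the representation of Helffer and Sj\"ostrand (1994). Comparing moments by counting crossings of densities is a classical method; see Karlin and Novikoff (1963) and, for log-concave densities, Eskenazis, Nayar and Tkocz (2018). Our condition on symmetric noise reverses the one used by Ellis, Monroe and Newman (1976) to sign a third cumulant.}

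\section{The Model}

We keep the game of BCH and change only the distributions. A firm privately learns its value $\tilde v$. It can stay silent, or pay $c\ge0$ to release the report $\tilde x=\tilde v+\tilde\varepsilon$, where $\tilde\varepsilon$ is independent of $\tilde v$. Investors price the firm at its posterior mean, and the firm maximizes its expected price less any cost paid.

The value has a finite mean and a positive, continuously differentiable, unimodal density $f=e^{-V}$ on $\mathbb R$. The noise has a positive log-concave density $g$ on $\mathbb R$. The lower tails are summarized by the rates
\[
\alpha\equiv\lim_{v\to-\infty}\frac{f'(v)}{f(v)}\in[0,\infty],
\qquad
\beta\equiv\lim_{t\to-\infty}\frac{g'(t)}{g(t)}\in(0,\infty],
\]
with one-sided derivatives where needed. We assume that the first limit exists. It does, and is positive, whenever $f$ is log-concave. A larger rate means a thinner tail.

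When investors expect disclosure from the firms with $v\ge\tau$, a report is priced at $P_\tau(x)=\E(\tilde v\mid \tilde v\ge\tau,x)$. The marginal firm's expected disclosure price, the silence price, and the benefit of disclosure are
\[
D(\tau)\equiv\E P_\tau(\tau+\tilde\varepsilon),\qquad
S(\tau)\equiv\E(\tilde v\mid\tilde v<\tau),\qquad
\psi(\tau)\equiv D(\tau)-S(\tau).
\]
Log-concavity of $g$ makes $P_\tau$ nondecreasing, so a threshold strategy is optimal whenever the marginal firm is indifferent. We use the solution concept of BCH.

\begin{definition}\label{def:eq}
A finite threshold $\tau$ is an equilibrium if $\psi(\tau)=c$. Full disclosure ($\tau=-\infty$) is an equilibrium if $\psi>c$ on $\mathbb R$. No disclosure ($\tau=\infty$) is an equilibrium if $\psi<c$ on $\mathbb R$.
\end{definition}

The exact count of equilibria will require one of the following conditions.
\begin{itemize}
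\item[(C1)] Both densities are twice continuously differentiable. The prior curvature $\kappa\equiv V''$ is positive and log-concave, and the noise curvature $-(\log g)''$ is nondecreasing.
\item[(C2)] The prior is normal. The noise is symmetric about zero, and $-g'/g$ is concave on $(0,\infty)$.
\end{itemize}
Neither condition restricts the scale of value or noise. The priors in (C1) include the normal ($\kappa$ constant), both Gumbel distributions ($\kappa=e^{\pm v}$), and all densities proportional to $e^{pv}/(1+e^v)^{p+r}$ with $p,r>0$, among them the logistic and the hyperbolic secant. The noise in (C1) may be normal, negatively skewed skew-normal, or the logarithm of a gamma variable. The noise in (C2) may be logistic, hyperbolic secant, or proportional to $e^{-|t|^p}$ with $1\le p\le2$.

\section{Optimal Disclosure}

\subsection{Prices and Their Slopes}

We begin with the benefit of disclosure at extreme thresholds. For $0<a<\beta$, let
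\begin{equation}\label{eq:C}
C(a)\equiv\frac1a+\int_{\mathbb R} g(t)\,
\frac{\int_0^\infty u\,e^{au}g(t-u)\,du}{\int_0^\infty e^{au}g(t-u)\,du}\,dt .
\end{equation}
This is the benefit under the improper prior $e^{av}$. The first term is the discount attached to silence, and the second is the premium from being confused with better firms.

\begin{lemma}\label{lem:tail}
The benefit $\psi$ is positive and continuous, and $\psi(\tau)\to\infty$ as $\tau\to\infty$. The limit $c_1\equiv\lim_{\tau\to-\infty}\psi(\tau)$ exists. It equals $C(\alpha)<\infty$ if $0<\alpha<\beta$, and is infinite otherwise. In particular, $c_0\equiv\inf\psi>0$.
\end{lemma}

A very low report has two explanations: a very low value, or a better value with a large error. When $\alpha\ge\beta$, investors give the second explanation so much weight that the marginal firm's premium grows without bound. When $0<\alpha<\beta$, they mostly believe the first.

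Counting equilibria requires control of the slopes of the two prices. We measure how far each falls short of one by
\[
\Gamma(\tau)\equiv-\log D'(\tau),\qquad \Lambda(\tau)\equiv-\log S'(\tau).
\]
Under (C1), let $\vartheta$ be the right derivative of $\log\kappa$, and put $\theta\equiv\max\{\vartheta,0\}$.

\begin{lemma}\label{lem:D}
Under (C1), $\Gamma$ is positive, finite and continuous, and $\Gamma(\tau+d)\le e^{\theta(\tau)d}\,\Gamma(\tau)$ for all $\tau$ and all $d>0$.
\end{lemma}

\begin{lemma}\label{lem:S}
Under (C1), $\Lambda$ is positive and $\Lambda'(\tau)>\theta(\tau)\Lambda(\tau)$ for all $\tau$.
\end{lemma}

The growth rate of curvature thus separates the growth rates of $\Gamma$ and $\Lambda$. To prove Lemma~\ref{lem:D}, we write $D'$ as the probability that one random clock rings before another along the path of a diffusion. The clocks run at rates given by the two curvatures, which lets us compare thresholds path by path. For a normal prior $\theta=0$, and the lemmas say that $D$ is convex and $S$ is concave, as in BCH.

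\subsection{Equilibrium Disclosure}

By the two lemmas, $\Gamma/\Lambda$ is strictly decreasing, so the slopes of the two prices cross at most once. Under (C2) we reach a single crossing by another route, showing that every stationary point of $\psi$ is a strict local minimum.

\begin{proposition}\label{prop:main}
Suppose that (C1) or (C2) holds. Then $0<c_0\le c_1\le\infty$, and:
\begin{itemize}
\item[(i)] if $c<c_0$, full disclosure is the only equilibrium;
\item[(ii)] if $c=c_0$, there is one equilibrium $\tau_0$, which is finite if $c_0<c_1$ and equals $-\infty$ otherwise;
\item[(iii)] if $c_0<c<c_1$, there are exactly two equilibria, with finite thresholds $\underline\tau(c)<\tau_0<\overline\tau(c)$;
\item[(iv)] if $c>c_0$ and $c\ge c_1$, there is one equilibrium, with a finite threshold $\overline\tau(c)$.
\end{itemize}
The threshold $\underline\tau$ decreases continuously from $\tau_0$ to $-\infty$ on $(c_0,c_1)$, and $\overline\tau$ increases continuously from $\tau_0$ to $\infty$ on $(c_0,\infty)$. Moreover, $c_1=\infty$ if $\alpha\ge\beta$, and $c_1=C(\alpha)<\infty$ if $\alpha<\beta$.
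\end{proposition}

When $\alpha\ge\beta$, case (iv) is empty and the equilibrium set has the form found by BCH.\footnote{BCH also show that $\tau_0$ is below the prior mean when both distributions are normal. We make no claim about its location.} This covers all of (C2). It also covers, for example, the Gumbel prior $V(v)=v+e^{-v}$ with any noise in (C1). When $\alpha<\beta$, the lower threshold reaches $-\infty$ at a finite cost and then disappears. The next result shows that it may never appear.

\begin{corollary}\label{cor:logistic}
Let the prior be standard logistic and the noise be $N(0,s^2)$. There is $s^*\in(0,\infty)$ such that the equilibrium is unique at every cost if $s\le s^*$, while $c_0<c_1<\infty$ if $s>s^*$.
\end{corollary}

In the normal model, any amount of noise creates a second equilibrium at high costs. With a logistic prior, whose density looks much the same, small noise preserves both uniqueness and the conventional effect of costs.

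\section{Discussion and Extensions}

\subsection{High Costs under General Distributions}

The comparison of tails governs high costs without either shape condition.

\begin{proposition}\label{prop:tail}
Impose neither (C1) nor (C2). Full disclosure is the only equilibrium for $c<c_0$, and:
\begin{itemize}
\item[(i)] if $\alpha=0$ or $\alpha\ge\beta$, every $c>c_0$ admits at least two equilibria, and as $c$ grows the lowest threshold decreases strictly to $-\infty$ while the highest increases strictly to $\infty$;
\item[(ii)] if $0<\alpha<\beta$, the equilibrium is unique for all large $c$, and its threshold increases strictly to $\infty$.
\end{itemize}
\end{proposition}

Under normal noise, for instance, nearly universal disclosure at high costs is an equilibrium with a normal prior or a Student prior, but not with a logistic prior, whose tail lies between the two.

\subsection{Necessity of the Curvature Condition}\label{sec:nec}

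The result of BCH holds whatever the mean and variance of the prior. For a general prior, the analogous requirement concerns the family of powers and tilts
\[
f_{a,b}(v)\propto f(v)^a e^{bv},\qquad a>0,\ b\ge0 .
\]
When $f$ is normal, these operations change only its mean and variance. For a log-concave $f$, all members of the family are proper densities exactly when $V'(v)\to\infty$ as $v\to\infty$.

\begin{proposition}\label{prop:nec}
Let $V$ be four times continuously differentiable, with $\kappa=V''>0$ and $V'(v)\to\infty$ as $v\to\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] there are at most two equilibria for every prior $f_{a,b}$, every normal noise, and every cost;
\item[(ii)] $\kappa$ is log-concave.
\end{itemize}
If also $V'(v)\to-\infty$ as $v\to-\infty$, these statements hold if and only if $f$ is normal.
\end{proposition}

The last claim identifies what is special about the normal distribution. Among smooth priors with positive curvature and both tails thinner than exponential, it is the only one for which the bound of two equilibria survives all powers and tilts.

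\subsection{Log-Concavity Is Not Enough}

Log-concavity allows at most two equilibria when reports are perfect or worthless, apart from flat stretches of $\psi$. One might expect the same for reports of intermediate quality. This is false even when one of the distributions is normal.

\begin{proposition}\label{prop:many}
\begin{itemize}
\item[(i)] For every noise density $g$, including the normal, there are a smooth log-concave prior and a cost $c$ such that $\psi-c$ changes sign infinitely often. There are then infinitely many equilibria.
\item[(ii)] For the standard normal prior, there are a noise density proportional to $e^{-(t/s)^{2n}}$, with $s>0$ and $n$ a positive integer, and a cost with at least four equilibria.
\end{itemize}
\end{proposition}

In (i), the curvature of the prior is concentrated in isolated bumps. Each bump lowers the benefit as the threshold approaches it and raises the benefit once the threshold has passed it. Part (ii) shows that the restrictions on the noise in (C1) and (C2) cannot simply be dropped.

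\section{Empirical Implications}

BCH propose tests based on a regime in which disclosure increases with its cost. Proposition~\ref{prop:main} shows that this regime does not depend on normal errors. With normally distributed values, it exists at every cost above $c_0$ under logistic or Laplace errors too.

The distribution of value matters more. By Corollary~\ref{cor:logistic}, two priors that are hard to distinguish near their centers can disagree on whether the regime exists at all. An estimation that imposes normality therefore builds the regime into the model. Proposition~\ref{prop:tail} suggests examining the lower tails of values and of processing errors before attributing frequent disclosure at high costs to this mechanism.

\section{Conclusion}

The two-equilibrium theorem for noisy disclosure combines two separate facts. The shape of curvature limits the number of equilibria to two, and a comparison of lower tails decides whether the second equilibrium survives at high costs. The tail condition is exact, and the condition on the prior is exact in the sense of Proposition~\ref{prop:nec}. Our conditions on the noise are only sufficient. In particular, we do not know whether the count holds when a non-normal prior from (C1) is combined with a non-normal noise from (C2).

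\section*{Appendix}

Let $Z=-\tilde\varepsilon$, with density $h\propto e^{-W}$. Then $W$ is convex and $W'(z)\to\beta$ as $z\to\infty$. If the marginal firm draws $Z=z$, the posterior density of $u=\tilde v-\tau$ is
\[
q(u)\propto f(\tau+u)\,h(z+u),\qquad u\ge0 ,
\]
and we denote its mean by $m(\tau,z)$. Let $F$ be the prior distribution function and $G(\tau)=\int_{-\infty}^\tau F$. Then
\begin{equation}\label{eq:AB}
\psi=A+B,\qquad A\equiv D-\tau=\E m(\tau,Z),\qquad B\equiv\tau-S=\frac GF,\qquad S'=\frac{fG}{F^2}.
\end{equation}
The term $B(\tau)$ is the mean of the density proportional to $f(\tau-w)$ on $w\ge0$.

We write MLR for the fact that a monotone ratio of densities orders the distributions stochastically. By MLR, $P_\tau(x)$ is nondecreasing in both $\tau$ and $x$. Hence $\tau+m(\tau,z)$ is nondecreasing in $\tau$, and
\begin{equation}\label{eq:Dbound}
D(\tau)\le\E[P_\tau(\tilde x)\mid\tilde v\ge\tau]=\E(\tilde v\mid\tilde v\ge\tau).
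\end{equation}
For $0<a<\beta$, let $m_a(z)$ be the mean obtained when $f$ is replaced by $e^{av}$, so that $C(a)=1/a+\E m_a(Z)$. For a log-concave $f$, and likewise for $m_a$,
\begin{equation}\label{eq:dom}
m(\tau,z)\le m(\tau,0)+|z|,
\end{equation}
because MLR makes $m$ nonincreasing and $z+m$ nondecreasing in $z$.

Finally, $\lambda=\phi/(1-\Phi)$ is the standard normal hazard rate. It satisfies $\lambda'(t)=\lambda(t)(\lambda(t)-t)\in(0,1)$ and $\lambda''>0$ (Sampford 1953). A standard normal variable conditioned to exceed $t$ has variance $k(t)\equiv1-\lambda'(t)$ and third central moment $\lambda''(t)$. The function $k$ decreases from one to zero.

\paragraph{Proof of Lemma \ref{lem:tail}.}
Both $A$ and $B$ are positive. Continuity follows by dominated convergence from \eqref{eq:Dbound} and the monotonicity of $\tau+m$. Also, $\psi(\tau)\ge\tau-\E\tilde v\to\infty$ as $\tau\to\infty$. Now let $\tau\to-\infty$.

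Suppose that $\alpha\ge\beta$, and fix $z$ and $R>0$. Uniformly on $[0,R]$, the logarithmic derivative of $q$ is $(f'/f)(\tau+u)-W'(z+u)\ge-o(1)$. The mean of $q$ is at least its conditional mean on $[0,R]$, so $\liminf m(\tau,z)\ge R/2$. Since $R$ is arbitrary, Fatou's lemma gives $A\to\infty$. If $\alpha=0$, the same argument applied to $f(\tau-w)$ gives $B\to\infty$.

Suppose that $0<\alpha<\beta$. Then $f(\tau+u)/f(\tau)\to e^{\alpha u}$ for each real $u$. For low $\tau$ we have $f(\tau-w)/f(\tau)\le e^{-\alpha w/2}$ on $w\ge0$, so $B\to1/\alpha$. Fix $a\in(\alpha,\beta)$. The set where $f'/f>a$ is bounded, so
\[
\rho(v)=\exp\int_{-\infty}^v(f'/f-a)_+
\]
lies between $1$ and a constant $\bar\rho$. The logarithmic derivative of $f/\rho$ is at most $a$. Thus $f(\tau+u)/f(\tau)\le\bar\rho e^{au}$ for $u\ge0$, which gives $m(\tau,z)\to m_\alpha(z)$. By MLR we also have $m(\tau,z)\le\bar\rho\,m_a(z)$, which is integrable by \eqref{eq:dom}. Hence $\psi\to C(\alpha)<\infty$.

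In every case $\psi$ is positive and continuous with positive limits at both ends, so $c_0>0$. \qed

\paragraph{Proof of Lemma \ref{lem:D}.}
\emph{Step 1: the slope as a covariance.} Fix $\tau$ and $z$, and put $U(u)=V(\tau+u)+W(z+u)$. Below, derivatives of $V$ are evaluated at $\tau+u$ and those of $W$ at $z+u$. Differentiating the posterior mean gives $\partial_\tau m=-\Cov_q(u,V')$. Define
\[
\varphi(u)=\frac1{q(u)}\int_u^\infty(V'-\E_qV')\,q .
\]
Then $\varphi(0)=0$, and $\varphi\ge0$ because $V'$ is increasing. Since $q(u)=\int_u^\infty U'q$,
\[
(1-\varphi(u))\,q(u)=\int_u^\infty(W'+\E_qV')\,q .
\]
The right side is positive at $u=0$, and the factor in parentheses is nondecreasing. It is therefore positive for all $u$, so $0\le\varphi\le1$. By Fubini's theorem,
\begin{equation}\label{eq:cov}
\Cov_q(u,V')=\E_q\varphi\in[0,1].
\end{equation}
Dominated convergence now shows that $D$ is continuously differentiable, with
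\begin{equation}\label{eq:Dprime}
D'(\tau)=1-\E\Cov_q(u,V'),
\end{equation}
where the outer expectation is over $Z$. So far we have used only the convexity and smoothness of $V$ and $W$.

\emph{Step 2: the slope as a probability.} Differentiating $\varphi$ twice gives
\[
\varphi''-U'\varphi'-(V''+W'')\varphi=-V''.
\]
Let $\omega$ be a Brownian motion, and let $X$ solve $dX_t=-U'(X_t)\,dt+\sqrt2\,d\omega_t$ until the time $\zeta$ at which it reaches zero. The drift is locally Lipschitz and is negative for large $X$. Hence there is no explosion, and $\zeta<\infty$ almost surely. By It\^o's formula,
\[
\varphi(X_t)e^{-\int_0^tU''(X_r)dr}+\int_0^t\kappa(\tau+X_y)\,e^{-\int_0^yU''(X_r)dr}\,dy ,
\]
stopped at $\zeta$, is a bounded martingale. Its first term vanishes at $\zeta$. Take an independent unit exponential variable $\mathbf e$, and set
\[
\eta=\zeta\wedge\inf\Big\{t:\int_0^tW''(z+X_r)\,dr\ge\mathbf e\Big\},
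\qquad I=\int_0^\eta\kappa(\tau+X_t)\,dt .
\]
Given the path, $\Pr(\eta>t)=\exp(-\int_0^tW'')$ for $t<\zeta$. Optional stopping therefore gives
\[
\varphi(u)=\E\Big[\int_0^\eta\kappa(\tau+X_t)\,e^{-\int_0^t\kappa(\tau+X_r)dr}dt\;\Big|\;X_0=u\Big]=1-\E[e^{-I}\mid X_0=u].
\]
Drawing $z$ from $h$ and then $X_0$ from $q$, we obtain $D'(\tau)=\E e^{-I}$. Since $0<I<\infty$ almost surely, $\Gamma$ is positive and finite.

\emph{Step 3: coupling two thresholds.} Mark the objects for the threshold $\tau+d$ with hats. Use the same $Z$, $\omega$ and $\mathbf e$, and draw $X_0$ and $\hat X_0$ at the same uniformly distributed quantile. The ratio $\hat q/q$ is nonincreasing because $f$ is log-concave. The density of $\hat X_0+d$ is proportional to $f(\tau+u)h(z+u-d)\mathbf 1_{u\ge d}$, and its ratio to $q$ is nondecreasing because $h$ is log-concave. By MLR, $0\le X_0-\hat X_0\le d$.

Until one of the processes reaches zero, $Y=X-\hat X$ is continuously differentiable, with
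\[
Y'=[V'(\tau+d+\hat X)-V'(\tau+X)]+[W'(z+\hat X)-W'(z+X)].
\]
Both brackets are nonnegative when $Y\le0$ and nonpositive when $Y\ge d$. Thus $Y$ stays in $[0,d]$, and $\hat\zeta\le\zeta$. By (C1), $W''$ is nonincreasing, so $W''(z+\hat X)\ge W''(z+X)$ and $\hat\eta\le\eta$. Log-concavity of $\kappa$ gives
\[
\kappa(\tau+d+\hat X)=\kappa\big(\tau+X+(d-Y)\big)\le p\,\kappa(\tau+X),\qquad p\equiv e^{\theta(\tau)d}\ge1 .
\]
Hence $\hat I\le pI$. By Jensen's inequality, $D'(\tau+d)\ge\E[(e^{-I})^p]\ge D'(\tau)^p$. Taking logarithms completes the proof. \qed

\paragraph{Proof of Lemma \ref{lem:S}.}
Write $\ell=f'/f=-V'$, $r=f/F$ and $j=F/G$. By \eqref{eq:AB}, $\Lambda=\log(F^2/fG)$ and $\Lambda'=2r-\ell-j$. On the quadrant $a,b\ge0$, consider the probability densities
\[
\mu(a,b)=\frac{f(\tau-a-b)}{G(\tau)},\qquad \nu(a,b)=\frac{f(\tau-a)f(\tau-b)}{F(\tau)^2}.
\]
Their ratio is $\nu/\mu=e^{\Delta-\Lambda}$, where
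\[
\Delta=V(\tau)+V(\tau-a-b)-V(\tau-a)-V(\tau-b)=\int_0^a\!\!\int_0^b\kappa(\tau-x-y)\,dy\,dx .
\]
Therefore $\Lambda=-\log\E_\nu e^{-\Delta}$, which gives $0<\Lambda\le\E_\nu\Delta$.

\emph{The case $\vartheta(\tau)\ge0$.} Below $\tau$, the function $\kappa$ is bounded and satisfies $\kappa'\ge\vartheta(\tau)\kappa$ almost everywhere. Hence the expectations that follow are finite, and $\partial_\tau\Delta\ge\vartheta(\tau)\Delta$. Direct integration gives $\E_\nu V'(\tau-a)=-r$ and $\E_\mu V'(\tau-a-b)=-j$, so
\[
\Lambda'=\E_\nu\partial_\tau\Delta+\big[\E_\mu V'(\tau-a-b)-\E_\nu V'(\tau-a-b)\big].
\]
The ratio of the densities of $t=a+b$ under $\nu$ and $\mu$ is $e^{-\Lambda}\int_0^1e^{\Delta(yt,(1-y)t)}dy$, which is strictly increasing in $t$. Since $V'(\tau-t)$ is strictly decreasing in $t$, the bracket is positive. Thus $\Lambda'>\vartheta\,\E_\nu\Delta\ge\vartheta\Lambda$.

\emph{The case $\vartheta(\tau)<0$.} It suffices to show that $\Lambda'>0$ on all of $\mathbb R$. We first claim that
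\begin{equation}\label{eq:mills}
\ell(r-\ell)<\kappa\quad\text{on }\mathbb R .
\end{equation}
Since $r(\tau)=\E[\ell(\tilde v)\mid\tilde v<\tau]>\ell(\tau)$, this is clear where $\ell\le0$. On the half-line where $\ell>0$, the right derivative of $\log(\kappa/\ell^2)$ is $\vartheta+2\kappa/\ell$. This is positive when $\vartheta\ge0$. It is also positive when $\vartheta<0$, because $\ell$ is eventually negative and so $\ell(v)<\int_v^\infty\kappa\le\kappa(v)/|\vartheta(v)|$. Hence $\kappa/\ell^2$ is strictly increasing on that half-line. Integrating $(f/\ell)'=f\,(1+\kappa/\ell^2)$ from $-\infty$ gives $f/\ell<F\,(1+\kappa/\ell^2)$, which is \eqref{eq:mills}.

We have $r'=r(\ell-r)$, $j'=j(r-j)$ and $\ell'=-\kappa$. At a zero of $\Lambda'$ we have $j=2r-\ell$, and therefore $\Lambda''=\kappa-\ell(r-\ell)>0$. If $\Lambda'(\tau_1)\le0$ at some $\tau_1$, it follows that $\Lambda'<0$ on $(-\infty,\tau_1)$. On that half-line, $B'=1-e^{-\Lambda}\ge1-e^{-\Lambda(\tau_1)}>0$. Then $B$ is negative far to the left, a contradiction. \qed

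\medskip
The proof under (C2) uses the following facts about the normal hazard rate.

\begin{lemma}\label{lem:lambda}
\begin{itemize}
\item[(a)] $\lambda''<1/3$ on $\mathbb R$, and $\lambda''>1/6$ on $[-1,0.4]$.
\item[(b)] $(\log\lambda'')'>-4/5$ on $\mathbb R$.
\item[(c)] $J\equiv k-\frac54\lambda''$ is positive and decreasing, with $J(0.4)<0.07$ and $J(1)<0.054$.
\end{itemize}
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:lambda}.}
Let $n(t)=2\lambda(t)-t$, a convex function with $n'=1-2k$. Repeated differentiation gives
\[
\lambda''=n\lambda'-\lambda,\qquad
\lambda'''=n\lambda''-2\lambda'(1-\lambda'),\qquad
\lambda''''=n\lambda'''+3(2\lambda'-1)\lambda''.
\]
We use only the following values, rounded to four decimals, which follow from standard normal tables.
\[
\begin{array}{c|ccccccc}
t&-1&-0.5&0&0.4&1&1.5&2.5\\\hline
n&1.5752&1.5183&1.5958&1.7375&2.0503&2.3774&3.1455\\
k&0.6297&0.4862&0.3634&0.2853&0.1991&0.1495&0.0890\\
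\lambda''&0.2957&&&0.1731&0.1169&&
\end{array}
\]
The tangent to $n$ at $-0.5$ exceeds $3/2$ on $[-1,\infty)$, and $n$ is decreasing on $(-\infty,-1]$. So $n>3/2$ everywhere.

(a) The derivative of $\lambda'''(t)\exp(-\int_0^tn)$ has the sign of $2\lambda'-1$, so this function first decreases and then increases. It is negative where it increases, since otherwise $\lambda''$ would eventually be increasing, contrary to $\int\lambda''=1$. Hence $\lambda'''$ changes sign at most once, from positive to negative. Being integrable, $\lambda''$ is then unimodal and attains its maximum. At the maximum, $\lambda''=2\lambda'(1-\lambda')/n<1/3$. The lower bound follows from unimodality and the values at $-1$ and $0.4$.

(b) The function $y=-\lambda'''/\lambda''$ satisfies $y'=y^2+ny+6k-3$. Recall that $k$ is decreasing and that $n$ is increasing on $[1,\infty)$. On $(-\infty,1]$, $[1,1.5]$, $[1.5,2.5]$ and $[2.5,\infty)$, the quantity $\frac45n+6k$ is therefore at least $2.39$, $2.53$, $2.43$ and $2.51$, respectively. Whenever $y\ge4/5$, we thus have $y'\ge y^2-0.61>0$. If $y$ ever reached $4/5$, it would blow up at a finite point, which is impossible.

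(c) We have $J'=-\lambda''(1-\frac54y)<0$, and $J\to0$ at $\infty$. The two bounds follow from the table. \qed

\paragraph{Proof of Proposition \ref{prop:main}.}
It suffices to find $\tau_0\in[-\infty,\infty)$ such that $\psi$ is strictly decreasing below $\tau_0$ and strictly increasing above it. All claims then follow from Definition~\ref{def:eq} and Lemma~\ref{lem:tail}, since $\alpha>0$ for a log-concave prior.

Under (C1), Lemmas~\ref{lem:D} and~\ref{lem:S} show that the continuous function $\log(\Gamma/\Lambda)$ has a negative upper right derivative everywhere. It is therefore strictly decreasing. The derivative $\psi'=e^{-\Gamma}-e^{-\Lambda}$ has the sign of $1-\Gamma/\Lambda$, and $\psi\to\infty$ as $\tau\to\infty$. This gives the required shape.

Now assume (C2). Normalize the prior to be standard normal, take $W(0)=0$, and put $L=-\tau$. Then
\[
q(u)\propto e^{-U(u)},\qquad U(u)=u^2/2-Lu+W(z+u).
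\]
Let $M_2$ and $M_3$ be the second and third central moments of $q$. Integration by parts gives $1=M_2+\Cov_q(u,W')+q(0)m$, so $M_2<1$. For log-concave densities $|M_3|$ is at most a universal constant times $M_2^{3/2}$, so we may differentiate twice under the expectation:
\[
\psi'(\tau)=k(L)-\E M_2,\qquad \psi''(\tau)=\lambda''(L)+\E M_3 .
\]
We show that $\psi''>0$ wherever $\psi'=0$. There is then at most one stationary point. Since $\psi$ diverges in both tails by Lemma~\ref{lem:tail}, the required shape follows.

We will twice use a standard comparison. If two positive densities on $[0,\infty)$ have the same mean and a log-convex ratio, the one in the numerator has the larger variance. Indeed, unless they coincide, their difference has the sign pattern $+,-,+$, and we may integrate it against the quadratic that vanishes at the two crossings.

\emph{Step 1: $M_3\ge0$ if $z\ge-L_+$,} where $L_+=\max\{L,0\}$. The variable $t=z+u$ has density $\bar q(t)\propto e^{(L+z)t-t^2/2}h(t)\mathbf 1_{t\ge z}$. Its mean $\bar t$ is nonnegative. This is clear if $z\ge0$. If $z\ge-L$, it holds because $\bar q$ is a symmetric density tilted upward and truncated from below. For $0\le r<\bar t-z$, the function $\log[\bar q(\bar t+r)/\bar q(\bar t-r)]$ vanishes at zero and has derivative
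\[
2(L+z-\bar t)-W'(\bar t+r)-W'(\bar t-r)
\]
almost everywhere. This derivative is nondecreasing in $r$, because $W'$ is odd, and is nonnegative and concave on $(0,\infty)$. For $r>\bar t-z$, we have $\bar q(\bar t-r)=0$. So there is $r_0\ge0$ such that $\delta(r)=\bar q(\bar t+r)-\bar q(\bar t-r)$ is nonpositive below $r_0$ and nonnegative above it. Since $\int_0^\infty r\delta(r)\,dr=0$,
\[
M_3=\int_0^\infty r(r^2-r_0^2)\,\delta(r)\,dr\ge0 .
\]

\emph{Step 2: $-M_3\le\min\{1/3,\frac45M_2\}$ for every $z$.} Choose $t$ with $k(t)=M_2$. Let $q_*$ be a unit-variance normal density truncated from above, with the same mean and variance as $q$. Its third central moment is $-\lambda''(t)$. On its support $(-\infty,u_3]$, the ratio $q/q_*$ is log-concave and vanishes below zero. Hence there are $u_1\le u_2\le u_3$ such that $(u-u_1)(u-u_2)(u-u_3)(q-q_*)\ge0$ almost everywhere. Integrating gives $M_3\ge-\lambda''(t)$. Lemma~\ref{lem:lambda}(a) and (c) give the claim.

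\medskip
For the remaining steps, suppose for a contradiction that $\E M_2=k(L)$ and $\psi''\le0$. By Steps 1 and 2,
\begin{equation}\label{eq:bad}
\lambda''(L)\le\tfrac13\Pr(Z<-L_+),\qquad
\lambda''(L)\le\tfrac45\E[M_2;\,Z<-L_+].
\end{equation}

\emph{Step 3: $L>0.4$.} Comparison with the exponential density of mean $m$ gives $M_2\le m^2$. As $M_2<1$, we get $M_2\le m$. If $L\le-1$, then \eqref{eq:Dbound} gives
\[
\E M_2\le\lambda(-L)+L\le\lambda(1)-1<0.53<k(-1)\le k(L),
\]
a contradiction. If $-1\le L\le0.4$, the first inequality in \eqref{eq:bad} gives $\lambda''(L)\le1/6$, contrary to Lemma~\ref{lem:lambda}(a).

\emph{Step 4: the noise is dispersed, yet the posterior variance is small.} Let $K=2h(0)$, the hazard rate of $Z$ at zero. The hazard rate is nondecreasing, so $\Pr(Z<-L)=\Pr(Z>L)\le\frac12e^{-KL}$. Lemma~\ref{lem:lambda}(a) and (b) give $\lambda''(L)>\frac16e^{-0.8(L-0.4)}$. The first inequality in \eqref{eq:bad} now yields
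\begin{equation}\label{eq:K}
K<0.8\,(1-0.4/L)\le L/2 ,
\end{equation}
where the last step is $(L-0.8)^2\ge0$. The second inequality in \eqref{eq:bad} yields
\begin{equation}\label{eq:small}
\E[M_2;\,Z>0]\le k(L)-\tfrac54\lambda''(L)=J(L).
\end{equation}

\emph{Step 5: dispersed noise forces a larger posterior variance.} Since $\int_0^\infty e^{-W}=1/K$, we have $W'(0+)\le K$. So $z_0=\sup\{z>0:W'(z)\le2K\}$ is positive. Let $\mathcal E$ be the event $0<Z<z_0$.

If $z_0$ is finite, then $W'(z_0)=2K$, and concavity of $W'$ gives $W(z_0)\ge Kz_0$. Convexity of $W$ then gives $W(t)\ge2K(t-z_0/2)_+$. Thus $1/K\le z_0/2+1/(2K)$, so $W(z_0)\ge Kz_0\ge1$ and $\Pr(Z>z_0)\le h(z_0)/(2K)\le1/(4e)$. Let $W''$ denote the right derivative of $W'$. Whether or not $z_0$ is finite,
\[
\Pr(\mathcal E)\ge\frac12-\frac1{4e}>0.408,\qquad
\E[W''(Z);\mathcal E]\le h(0)\cdot2K=K^2 .
\]

Fix $z\in(0,z_0)$ and let $a=1+W''(z)$. Then $U''\le a$ on $[0,\infty)$, and $U'(0)\le2K-L\le0$ by \eqref{eq:K}. By MLR, $m$ is at least the mean of the density proportional to $e^{-au^2/2}$ on $[0,\infty)$. So there is $b\ge0$ for which the density proportional to $e^{bu-au^2/2}$ on $[0,\infty)$ has mean $m$. The ratio of $q$ to that density is log-convex, and therefore
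\[
M_2\ge\frac{k(-b/\sqrt a)}{a}\ge\frac{k(0)}{1+W''(z)} .
\]
By the Cauchy--Schwarz inequality,
\[
\E[M_2;\,Z>0]\ge\frac{k(0)\Pr(\mathcal E)^2}{\Pr(\mathcal E)+K^2}>\frac{0.06}{0.408+K^2}.
\]
If $0.4<L\le1$, then $K<0.48$ by \eqref{eq:K}, and the right side exceeds $0.09>J(0.4)\ge J(L)$. If $L>1$, then $K<0.8$, and it exceeds $0.057>J(1)\ge J(L)$. Both cases contradict \eqref{eq:small}. \qed

\paragraph{Proof of Corollary \ref{cor:logistic}.}
Condition (C1) holds, and $\alpha=1<\beta=\infty$, so $c_1<\infty$. Since $\Gamma/\Lambda$ is strictly decreasing, $c_0=c_1$ exactly when its limit at $-\infty$ is at most one. Here $S'(\tau)=e^{-\tau}\log(1+e^\tau)$, so $\Lambda\sim e^\tau/2$ as $\tau\to-\infty$. Also, $e^{-\tau}[V'(\tau+u)+1]$ increases to $2e^u$.

Write $Z=s\xi$. The posterior of $u$ converges to $N(s^2-s\xi,s^2)$ conditioned to be positive, and is stochastically smaller than this limit by MLR. Dominated convergence in \eqref{eq:Dprime} gives
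\[
\lim_{\tau\to-\infty}\Gamma/\Lambda=4\E\Cov(u,e^u\mid\xi)=2\E[(u_1-u_2)(e^{u_1}-e^{u_2})],
\]
where $u_1,u_2$ are independent draws from the limit law given $\xi$.

The density of that law at its $p$-quantile is $(1-p)\lambda(t)/s$, where $1-\Phi(t)=(1-p)\Phi(s-\xi)$. This is strictly decreasing in $s$. The quantile function starts at zero, so its values and its increments both increase with $s$. The displayed limit is therefore strictly increasing in $s$. It is continuous, vanishes as $s\to0$, and is at least $4s^2\E k(\xi-s)\to\infty$ as $s\to\infty$. It equals one at a unique $s^*$. \qed

\paragraph{Proof of Proposition \ref{prop:tail}.}
The claim for $c<c_0$ is immediate. In case (i), $\psi$ diverges in both tails, so $\psi=c$ has a root on each side of a minimizer. If $c'>\psi(t)$, there are roots of $\psi=c'$ on both sides of $t$. This gives both the strict monotonicity and the limits of the extreme roots.

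In case (ii), $\psi$ is bounded on every left half-line. It thus suffices to show that $\psi$ is eventually strictly increasing. Let $z_*$ be a mode of $h$, and let $\tau_2>\tau_1$ both exceed a mode of $f$. Fix $z\ge z_*$ and $x=\tau_1-z$. For $\tau\ge\tau_1$, the posterior density $\tilde q$ of $\tilde v-\tau$ given $x$ and $\tilde v\ge\tau$ is nonincreasing. Its mean $\tilde m$ is therefore at least $1/(2\tilde q(0))$, and $\partial_\tau P_\tau(x)=\tilde q(0)\tilde m\ge1/2$. Since $P_\tau(x)$ is nondecreasing in both arguments,
\[
D(\tau_2)-D(\tau_1)\ge\tfrac12\Pr(Z\ge z_*)\,(\tau_2-\tau_1).
\]
On the other hand, $S'=fG/F^2\to0$ as $\tau\to\infty$, because $G(\tau)\sim\tau$ and unimodality gives $\tau f(\tau)\to0$. \qed

\paragraph{Proof of Proposition \ref{prop:nec}.}
The curvature of $f_{a,b}$ is $a\kappa$, so (ii) implies (i) by Proposition~\ref{prop:main}. Suppose that (ii) fails. Then $\vartheta=\kappa'/\kappa$ satisfies $\vartheta(\tau_1)<\vartheta(\tau_2)$ for some $\tau_1<\tau_2$. We find parameters for which $\psi'(\tau_1)>0>\psi'(\tau_2)$. A cost slightly below the maximum of $\psi$ on $[\tau_1,\tau_2]$ then gives two equilibria in that interval and a third above it.

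Fix $a>0$. Take $b=1/\epsilon$ and noise with standard deviation $\epsilon s$, and write $Z=\epsilon s\xi$. For $\tau\in\{\tau_1,\tau_2\}$, put $y=(\tilde v-\tau)/\epsilon$. Let $Q^-$ be the law with density $e^y$ on $y<0$, and let $Q^+$ be $N(s^2-s\xi,s^2)$ conditioned on $y>0$. The posteriors of $y$ after silence and after disclosure are $Q^-$ and $Q^+$ reweighted by
\[
w(y)=e^{-a[V(\tau+\epsilon y)-V(\tau)]}.
\]
Integration by parts shows that $1-S'$ is the covariance of $\tilde v$ and $aV'(\tilde v)$ given silence. Together with \eqref{eq:Dprime}, this gives
\[
\Psi(\tau,s)\equiv\frac{\psi'(\tau)}{a\epsilon^2\kappa(\tau)}=\Cov^-_w(y,R)-\E\Cov^+_w(y,R),
\qquad R(y)=\frac{V'(\tau+\epsilon y)-V'(\tau)}{\epsilon\kappa(\tau)} .
\]

We expand as $\epsilon\to0$, with $s$ in a compact subset of $(0,\infty)$. The event $|\xi|>\log(1/\epsilon)$ has probability smaller than any power of $\epsilon$, so it is negligible by \eqref{eq:cov}. For the other values of $\xi$, the range $|y|>1/\epsilon$ contributes an exponentially small amount to each moment. Indeed, convexity gives $w(y)\le e^{a\epsilon|V'(\tau)y|}$, and in the terms containing $R$ one integration by parts, using $V'w=-w'/(a\epsilon)$, removes the factor $V'$. On $|y|\le1/\epsilon$,
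\[
w=1-\epsilon aV'(\tau)y+O(\epsilon^2y^2),\qquad
R=y+\tfrac\epsilon2\vartheta(\tau)y^2+O(\epsilon^2|y|^3).
\]
The moments of $Q^+$ are bounded by polynomials in $|\xi|$. Hence, uniformly in $s$,
\begin{equation}\label{eq:exp}
\Psi(\tau,s)=H_0(s)+\epsilon\big[aV'(\tau)H_1(s)-\vartheta(\tau)H_2(s)\big]+O(\epsilon^2).
\end{equation}
Here, with $M_3^\pm$ the third central moments of $Q^\pm$,
\[
H_0=1-s^2\E k(\xi-s),\quad
H_1=\E M_3^+-M_3^-,\quad
H_2=\tfrac12\big[\E\Cov^+(y,y^2)-\Cov^-(y,y^2)\big].
\]
These functions are continuous and do not depend on $a$ or $\tau$. Since $\Cov^+(y,y^2)\ge0$ and $\Cov^-(y,y^2)=-4$, we have $H_2\ge2$.

Choose $s_1<s_2$ with $H_0(s_1)>0>H_0(s_2)$. Then choose $a$ so small that the bracket in \eqref{eq:exp} is strictly larger at $\tau_1$ than at $\tau_2$ for all $s\in[s_1,s_2]$. For small $\epsilon$, we have $\Psi(\tau_1,s)>\Psi(\tau_2,s)$ on this interval. The sum of the two is continuous in $s$, positive at $s_1$ and negative at $s_2$. Where the sum vanishes, $\psi'(\tau_1)>0>\psi'(\tau_2)$.

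For the last claim, a nonconstant log-concave $\kappa$ decays at least exponentially in one direction, so $V'$ is bounded in that direction. If $V'$ is unbounded in both directions, (ii) thus holds exactly when $\kappa$ is constant. \qed

\paragraph{Proof of Proposition \ref{prop:many}.}
\emph{Part (i).} The function $C$ in \eqref{eq:C} is continuous on $(0,\beta)$ and diverges at zero. Fix $a_0\in(0,\beta)$, let $a_*$ be the smallest minimizer of $C$ on $(0,a_0]$, and set $c=C(a_*)$. Then $C(a)>c$ for $0<a<a_*$.

We build a smooth nonincreasing function $\ell=f'/f<a_*$ from right to left. Note that $A(\tau)$ depends only on $\ell$ above $\tau$, and $B(\tau)$ only on $\ell$ below $\tau$. Start at $t_0=0$ with any such function on $[0,\infty)$ that vanishes near zero and is eventually negative. Suppose that $\ell$ has been defined on $[t_n,\infty)$ and is constant near $t_n$, and let $p=t_n-1$.

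Let $\bar A$ be the value that $A(p)$ would take if $\ell$ were $a_*$ on $[p,t_n)$. By MLR, $\bar A<\E m_{a_*}(Z)$. So there is $a\in(\ell(t_n),a_*)$ with $\bar A+1/a<c$. Extend $\ell$ smoothly and monotonically to $[p,\infty)$, with $\ell=a$ near $p$. Under any nonincreasing continuation, MLR gives $A(p)\le\bar A$ and $B(p)\le1/a$. Thus $\psi(p)<c$.

Next, continue with $\ell=a$ to the left. By the proof of Lemma~\ref{lem:tail}, $A(\tau)+1/a\to C(a)>c$ as $\tau\to-\infty$. Pick $p'<p$ with $A(p')+1/a>c$. If $\ell=a$ on $[t_{n+1},p]$, then under any continuation $B(p')$ is at least the mean of an exponential variable with rate $a$ conditioned on $[0,p'-t_{n+1}]$. For $t_{n+1}$ low enough, this gives $\psi(p')>c$.

Repeating the construction defines a smooth, integrable, log-concave $f$ for which $\psi-c$ changes sign infinitely often.

\emph{Part (ii).} First let the noise be uniform on $[-d/2,d/2]$, and write $\psi_d$ for the benefit defined by \eqref{eq:AB}. Put $L=-\tau$ and $y=d/2-Z$, which is uniform on $[0,d]$. Given $y$, the variable $w=y-u$ has density proportional to $e^{-(L-y)w-w^2/2}$ on $[0,y]$. With $\mu(t)=\lambda(t)-t$, the formula for a truncated normal mean gives
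\[
\psi_d(-L)=\frac d2+\frac1d\int_0^d\left[\mu(L)-\mu(L-y)
+\frac{\lambda(L)-\lambda(L-y)}{\exp\big(\int_{L-y}^L\lambda\big)-1}\right]dy .
\]
Let $L\to\infty$. Since $\mu(t)=t^{-1}-2t^{-3}+O(t^{-5})$, we have $\mu(L)-\mu(L-y)=-yL^{-2}-y^2L^{-3}+O(L^{-4})$. In the fraction, substitute $y=t/L$. The numerator is $(t/L)(1+O(L^{-2}))$. The exponent is $t\,(1+O((1+t)L^{-2}))$ and is at least $t/2$. Using $\int_0^\infty t/(e^t-1)\,dt=\pi^2/6$, we obtain
\[
\psi_d(-L)=\frac d2+\Big(\frac{\pi^2}{6d}-\frac d2\Big)L^{-2}-\frac{d^2}3L^{-3}+O(L^{-4}).
\]

At $d=\pi/\sqrt3$ the coefficient of $L^{-2}$ vanishes, so $\psi_d(-L_1)<d/2$ for some $L_1$. By continuity, this inequality persists at a slightly smaller $d$, which we now fix. The coefficient of $L^{-2}$ is then positive, so $\psi_d(-L_2)>d/2$ for some $L_2>L_1$. Take $c$ strictly between $d/2$ and $\psi_d(-L_2)$, and take $L_3>L_2$ with $\psi_d(-L_3)<c$. Then $\psi_d-c$ has signs $-,+,-$ at $-L_3<-L_2<-L_1$.

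Now let $g_n(t)\propto e^{-(2t/d)^{2n}}$. These densities converge almost everywhere to the uniform density and have a common exponential bound. At each fixed $\tau$, the posterior means converge for $|z|<d/2$, and \eqref{eq:dom} allows dominated convergence in $z$. The three strict signs therefore persist for large $n$. By Lemma~\ref{lem:tail}, the benefit under $g_n$ diverges in both tails, so it equals $c$ at least four times. \qed

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Bagnoli, M., and T. Bergstrom (2005). Log-concave probability and its applications. \emph{Economic Theory} 26, 445--469.

B\'enabou, R., and J. Tirole (2006). Incentives and prosocial behavior. \emph{American Economic Review} 96, 1652--1678.

Bertomeu, J., E. Cheynel, and P. Hu (2026a). Disclosure under noisy information processing. arXiv:2609.07898.

Bertomeu, J., E. Cheynel, and P. Hu (2026b). Random disclosure costs: A unified theory of disclosure. arXiv:2610.27627.

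Ellis, R. S., J. L. Monroe, and C. M. Newman (1976). The GHS and other correlation inequalities for a class of even ferromagnets. \emph{Communications in Mathematical Physics} 46, 167--182.

Eskenazis, A., P. Nayar, and T. Tkocz (2018). Sharp comparison of moments and the log-concave moment problem. \emph{Advances in Mathematics} 334, 389--416.

Harbaugh, R., and E. Rasmusen (2018). Coarse grades: Informing the public by withholding information. \emph{American Economic Journal: Microeconomics} 10, 210--235.

Helffer, B., and J. Sj\"ostrand (1994). On the correlation for Kac-like models in the convex case. \emph{Journal of Statistical Physics} 74, 349--409.

Jewitt, I. (2004). Notes on the shape of distributions. Unpublished manuscript.

Jovanovic, B. (1982). Truthful disclosure of information. \emph{Bell Journal of Economics} 13, 36--44.

Karlin, S., and A. Novikoff (1963). Generalized convex inequalities. \emph{Pacific Journal of Mathematics} 13, 1251--1279.

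Lizzeri, A. (1999). Information revelation and certification intermediaries. \emph{RAND Journal of Economics} 30, 214--231.

Marinovic, I., and S. Sridhar (2015). Discretionary disclosures using a certifier. \emph{Journal of Accounting and Economics} 59, 25--40.

Sampford, M. R. (1953). Some inequalities on Mill's ratio and related functions. \emph{Annals of Mathematical Statistics} 24, 130--132.

Verrecchia, R. E. (1983). Discretionary disclosure. \emph{Journal of Accounting and Economics} 5, 179--194.

\endgroup
\end{document}
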